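\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ga}{\mathrm{Ga}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\Hb}{\overline{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\title{Upper tails of stationary KPZ models by subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short common proof of the tail bounds of Landon and Sosoe for four stationary
lattice polymers and for a class of interacting diffusions not expected to be integrable.

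Besides monotonicity and the identity of Rains and Emrah-Janjigian-Sepp\"al\"ainen, the
proof uses one pathwise inequality: an exponential of the height function is subadditive in
the boundary data. For the diffusions this is a consequence of Jensen's inequality. It
determines the moment generating function up to a factor of two, and removes the need for
exit point estimates.
\end{abstract}

\section{Introduction}

Landon and Sosoe \cite{LS} proved that two classes of stationary models in the
Kardar-Parisi-Zhang (KPZ) class have upper tails of the form $\exp(-\Theta(s^{3/2}))$ on the
scale $N^{1/3}$. The first class consists of the four integrable lattice polymers. The second
consists of the diffusions studied in \cite{LNS}, for which no polymer representation is
known in general. This paper gives a simpler proof of both results.

In either class there is a height function $H(x,y)$ with one parameter for each boundary of
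the quadrant, and the model is stationary when $x=y$. The Rains-EJS identity \cite{R,EJS}
computes $\E[\e^{\lambda H(x,y)}]$, but only at $\lambda=y-x$. The difficulty is to pass from
there to $H(\theta,\theta)$. We do so with the pathwise inequality
\begin{equation}\label{eqn:key}
\e^{\lambda H(\theta,\theta)}\le \e^{\lambda H(\theta-\lambda,\theta)}+\e^{\lambda H(\theta,\theta+\lambda)},
\end{equation}
valid for small $\lambda>0$. The identity gives the expectation of both terms on the right,
and each of them is smaller than the left side by monotonicity. The upper tail bounds then
follow from the inequalities of Markov and Paley-Zygmund.

For a polymer, \eqref{eqn:key} is obtained by sorting paths according to their first step.
Our main observation is that it also holds for the nonlinear diffusions. The condition
$\gamma V''\le -V'''$, which is among the hypotheses of \cite{LNS,LS} on the potential, says
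exactly that the drift is a convex function of $\e^{-\gamma u}$. As a result, after
exponentiation, the sum of two solutions is a supersolution (Lemma \ref{lem:comparison}).

\subsection{Main results}

We write $\overline{X}=X-\E[X]$. The polymers and their boundary weights $R^1,R^2$ are
defined in Section \ref{sec:partition}.

\begin{theorem}\label{thm:disc}
Let $Z_{m,n}$ be the partition function of the stationary log-gamma, strict-weak, beta or
inverse beta polymer. Suppose that $N\ge1$ and $(m,n)\in\Z_+^2\setminus\{(0,0)\}$ satisfy
\begin{equation}\label{eqn:char-disc}
|m-N\Var(\log R^2)|\le AN^{2/3},\qquad |n-N\Var(\log R^1)|\le AN^{2/3}.
\end{equation}
There are $c,C>0$ such that for $0<s\le cN^{2/3}$,
\[
c\,\e^{-Cs^{3/2}}\le \P\big[\,\overline{\log Z_{m,n}}>sN^{1/3}\big]
\le \P\big[\,|\overline{\log Z_{m,n}}|\ge sN^{1/3}\big]\le C\e^{-cs^{3/2}}.
\]
The constants depend only on $A$ and on a compact set of admissible parameters containing
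$(\theta,\mu,\beta)$.
\end{theorem}

For the second class, let $B_0,B_1,\dots$ be independent standard Brownian motions, let
$\theta>0$, and consider
\begin{equation}\label{eqn:sys}
\begin{aligned}
\dd u_1&=-V'(u_1)\,\dd t-\theta\,\dd t+\dd B_0+\dd B_1,\\
\dd u_j&=\big(V'(u_{j-1})-V'(u_j)\big)\dd t+\dd B_j-\dd B_{j-1},\qquad j\ge2.
\end{aligned}
\end{equation}
The initial values are independent of the noise and iid with law
$\nu_\theta(\dd u)\propto\e^{-\theta u-V(u)}\dd u$. The height function is
\[
W^\theta_{N,t}=\sum_{j=1}^Nu_j(t)-B_0(t)+\theta t .
\]

\begin{theorem}\label{thm:diff}
Let $V$ be of O'Connell-Yor type (Definition \ref{def:V}). Suppose that the integer $N\ge1$
and the time $t\ge0$ satisfy
\begin{equation}\label{eqn:char-diff}
|t-N\Var(u_1(0))|\le AN^{2/3}.
\end{equation}
There are $c,C>0$ such that for $0<s\le N^{2/3}$,
\[
c\,\e^{-Cs^{3/2}}\le \P\big[\,\overline{W^\theta_{N,t}}>sN^{1/3}\big]
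\le \P\big[\,|\overline{W^\theta_{N,t}}|\ge sN^{1/3}\big]\le C\e^{-cs^{3/2}}.
\]
The constants depend only on $V$, $A$ and a compact subset of $(0,\infty)$ containing $\theta$.
\end{theorem}

These statements contain Theorems 1.1, 1.2 and 6.3 of \cite{LS}, including the bound on the
lower tail. For the diffusions, \cite{LS} also assumes a curvature condition. We check in the
appendix that it always holds. The proof gives the sharp constant in the upper tail exponent
as well; see the remark in Section \ref{sec:upper}.

The only results about the models that we quote are the two which say that they are
stationary: \cite[Proposition 2.3]{CN} and \cite[Proposition 2.2]{LNS}.

\subsection{Previous results}

The proof in \cite{LS} writes $H(\theta,\theta)-H(\theta-\lambda,\theta)$ as the integral of a
derivative and bounds its exponential moments. For the polymers this requires a tail bound
for the exit point of the path, and control of a sum of logarithmic derivatives of the weights
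stopped at that point. For the diffusions it draws on a substantial part of \cite{LNS}: twice
differentiable dependence on the parameters, the signs of the second derivatives, the
pseudo-Gibbs measure, and an exit point bound for that measure. Inequality \eqref{eqn:key}
replaces all of these steps. In particular, we never differentiate $H$ in its parameters.

The generating function identity is due to Rains \cite{R} in last passage percolation. The
change of measure by which we prove it is that of Emrah, Janjigian and Sepp\"al\"ainen
\cite{EJS}, and was adapted to the present models in \cite{LNS,LS}. Sharp upper tail bounds
for stationary exponential last passage percolation appear in \cite{EJS}. In that model the
passage time is the maximum of two passage times, each involving only one boundary
\cite{EJS,EGO}. The polymer case of \eqref{eqn:key} is the positive temperature form of this
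familiar fact, and we claim no novelty for it. The strategy of Section \ref{sec:lower}, which
moves the endpoint by stationarity and applies the identity twice, is also modelled on the
exit point bounds of \cite{EJS}. Lower tail bounds with exponent $3/2$ were obtained by
coupling in \cite{EGO} for last passage percolation.

According to \cite{LS}, Xie's thesis \cite{X} contains upper tail estimates with explicit
constants for three of the four polymers, obtained with Emrah and Janjigian. We have not
consulted the thesis, and for those models its argument may overlap with ours. To our
knowledge, subadditivity has not been observed before for the diffusions with general $V$.

\subsection{Organization of paper}

Section \ref{sec:disc} defines the polymers and verifies four properties, (P1)--(P4).
Section \ref{sec:tail} derives the tail bounds from these properties and proves
Theorem \ref{thm:disc}. Section \ref{sec:diff} verifies the same properties for the diffusions,
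and Section \ref{sec:diff-tail} completes the proof of Theorem \ref{thm:diff}. The appendix
checks the sign of the curvature.

\section{Discrete models}\label{sec:disc}

\subsection{Partition function and stationarity}\label{sec:partition}

Assign positive weights to the edges of $\Z_+^2$. The partition function $Z_{m,n}$ is the sum,
over up-right paths from $(0,0)$ to $(m,n)$, of the product of the weights along the path.
Edges on the horizontal axis carry copies of $R^1$, and edges on the vertical axis carry copies
of $R^2$. The horizontal and vertical edges entering an interior vertex carry a copy of the pair
$(Y^1,Y^2)$. All these copies are independent. Their laws are as follows, where $\mu,\beta>0$
and $\theta\in I$.
\begin{center}\small
\begin{tabular}{l|c|c|c|c|c}
Model & $R^1$ & $R^2$ & $X$ & $(Y^1,Y^2)$ & $I$\\ \hline
log-gamma & $\Ga^{-1}(\mu-\theta,\beta)$ & $\Ga^{-1}(\theta,\beta)$
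 & $\Ga^{-1}(\mu,\beta)$ & $(X,X)$ & $(0,\mu)$\\
strict-weak & $\Ga(\mu+\theta,\beta)$ & $\Be^{-1}(\theta,\mu)$
 & $\Ga(\mu,\beta)$ & $(X,1)$ & $(0,\infty)$\\
beta & $\Be(\mu+\theta,\beta)$ & $\Be^{-1}(\theta,\mu)$
 & $\Be(\mu,\beta)$ & $(X,1-X)$ & $(0,\infty)$\\
inverse beta & $\Be^{-1}(\mu-\theta,\beta)$ & $\Be^{-1}(\theta,\mu+\beta-\theta)-1$
 & $\Be^{-1}(\mu,\beta)$ & $(X,X-1)$ & $(0,\mu)$
\end{tabular}
\end{center}
Here $\Ga$ is the gamma law with given shape and rate, $\Be$ is the beta law, and the exponent
$-1$ denotes the law of the reciprocal. We quote from \cite[Proposition 2.3]{CN} that for each
$m$ the ratios $Z_{m,j}/Z_{m,j-1}$, $j\ge1$, are iid copies of $R^2$.

Reading off the densities, we see that $\log R^1$ and $\log R^2$ have laws of the form
\begin{equation}\label{eqn:family}
\e^{\theta r-\phi_1(\theta)}\sigma_1(\dd r)\qquad\text{and}\qquad
\e^{-\theta r-\phi_2(\theta)}\sigma_2(\dd r),
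\end{equation}
where the measures $\sigma_i$ do not depend on $\theta$ and the $\phi_i$ are smooth in
$(\theta,\mu,\beta)$. The means are $\phi_1'(\theta)$ and $-\phi_2'(\theta)$, and the variances
are $\phi_i''(\theta)>0$. Set
\begin{equation}\label{eqn:Phi}
\Phi_{m,n}=m\phi_1-n\phi_2 .
\end{equation}

\paragraph{Coupling.} For $x,y\in I$, let $H_{m,n}(x,y)$ be the logarithm of the partition
function when $\theta$ is replaced by $x$ on the horizontal axis and by $y$ on the vertical axis.
We use the same interior weights for all $(x,y)$, and generate each boundary weight by applying
its quantile function to a fixed uniform variable.

\subsection{Subadditivity and the Rains-EJS formula}

\begin{prop}\label{prop:disc}
The following hold, with $\gamma=1$, for all $x,x',y,y'\in I$.
\begin{itemize}
\item[\rm(P1)] $\E[H_{m,n}(y,y)]=\Phi_{m,n}'(y)$. The increments
$\xi_j=H_{m,j}(y,y)-H_{m,j-1}(y,y)$, $j\ge1$, are iid, and
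$\log\E[\e^{\lambda\xi_1}]=\phi_2(y-\lambda)-\phi_2(y)$ whenever $y-\lambda\in I$.
\item[\rm(P2)] $H_{m,n}(x,y)$ is nondecreasing in $x$ and nonincreasing in $y$.
\item[\rm(P3)] $\e^{\lambda H_{m,n}(x,y)}\le\e^{\lambda H_{m,n}(x,y')}+\e^{\lambda H_{m,n}(x',y)}$
for $0<\lambda\le\gamma$.
\item[\rm(P4)] $\E[\e^{(y-x)H_{m,n}(x,y)}]=\e^{\Phi_{m,n}(y)-\Phi_{m,n}(x)}$.
\end{itemize}
\end{prop}

\begin{proof}
(P1) is the stationarity quoted above, combined with \eqref{eqn:family}. The families
\eqref{eqn:family} have monotone likelihood ratios, so their quantiles are monotone in $\theta$.
This gives (P2).

The weight of a path whose first step is horizontal does not depend on $y$, and the weight of a
path whose first step is vertical does not depend on $x$. This gives (P3) for $\lambda=\gamma=1$.
Smaller $\lambda$ follow from $(a+b)^q\le a^q+b^q$ with $q=\lambda/\gamma$.

For (P4), let $\lambda=y-x$. By \eqref{eqn:family}, weighting the probability measure by
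\begin{equation}\label{eqn:tilt}
\exp\big(\lambda H_{m,0}(x,y)-m\phi_1(y)+m\phi_1(x)\big)
\end{equation}
changes the parameter of the first $m$ horizontal boundary weights from $x$ to $y$ and leaves the
other weights alone. Hence, by (P1),
\begin{equation}\label{eqn:EJS}
\E[\e^{\lambda H_{m,n}(x,y)}]
=\e^{m(\phi_1(y)-\phi_1(x))}\,\E[\e^{\lambda(\xi_1+\dots+\xi_n)}]
=\e^{m(\phi_1(y)-\phi_1(x))+n(\phi_2(x)-\phi_2(y))}.
\end{equation}
The right side is $\e^{\Phi_{m,n}(y)-\Phi_{m,n}(x)}$.
\end{proof}

\section{Tail bound}\label{sec:tail}

Until Section \ref{sec:disc-proof}, $H_{m,n}(x,y)$ is any family of random variables satisfying
(P1)--(P4), for some $\gamma>0$ and some smooth $\phi_1,\phi_2$ on an open interval $I$ with
$\phi_i''>0$. The index $m\ge0$ is fixed and need not be an integer. Let $\theta\in I$ and
$N\ge1$, and assume the characteristic direction and curvature conditions
\begin{gather}
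|m-N\phi_2''(\theta)|\le AN^{2/3},\qquad |n-N\phi_1''(\theta)|\le AN^{2/3},\label{eqn:char}\\
\kappa:=\phi_1'''(\theta)\phi_2''(\theta)-\phi_1''(\theta)\phi_2'''(\theta)>0.\label{eqn:curv}
\end{gather}
We abbreviate $\Phi=\Phi_{m,n}$ and $H=H_{m,n}(\theta,\theta)$, so that $\Hb=H-\Phi'(\theta)$.

Fix $0<\lambda_0\le\min(1,\gamma)$ with $J=[\theta-2\lambda_0,\theta+2\lambda_0]\subset I$.
Constants below depend only on $A$, $\lambda_0$, upper bounds for the derivatives of the $\phi_i$
of orders two to four on $J$, and lower bounds for $\kappa$ and $\inf_J\phi_2''$. They are
therefore uniform over compact sets of parameters. By \eqref{eqn:Phi} and \eqref{eqn:char},
\begin{equation}\label{eqn:derivs}
\Phi''(\theta)=O(N^{2/3}),\qquad \Phi'''(\theta)=\kappa N+O(N^{2/3}),\qquad
\sup_J\big(|\Phi'''|+|\Phi''''|\big)=O(N).
\end{equation}

\begin{theorem}\label{thm:tech}
There are $c,C>0$ and $\delta\in(0,1)$ such that for $0<s\le\delta N^{2/3}$,
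\begin{align}
\P[\,|\Hb|\ge sN^{1/3}]&\le C\e^{-cs^{3/2}},\label{eqn:ub}\\
\P[\,\Hb>sN^{1/3}]&\ge c\,\e^{-Cs^{3/2}}\qquad\text{if }N\ge N_0:=\delta^{-3/2}.\label{eqn:lb}
\end{align}
\end{theorem}

In the proof, $\lambda$ is always a constant multiple of $s^{1/2}N^{-1/3}$. We take $\delta$ small
enough that $2\lambda\le\lambda_0$ for each of the three choices made below.

\subsection{The upper tail}\label{sec:upper}

Let $0<\lambda\le\lambda_0$. By (P2) and (P3), the variable $\e^{\lambda H}$ lies between the
maximum and the sum of $\e^{\lambda H_{m,n}(\theta-\lambda,\theta)}$ and
$\e^{\lambda H_{m,n}(\theta,\theta+\lambda)}$. Taking expectations with (P4),
\begin{equation}\label{eqn:sandwich}
0\le\log\E[\e^{\lambda H}]-\max\big\{\Phi(\theta)-\Phi(\theta-\lambda),\
\Phi(\theta+\lambda)-\Phi(\theta)\big\}\le\log2 .
\end{equation}
Taylor's formula and \eqref{eqn:derivs} give
\begin{equation}\label{eqn:mgf}
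\log\E[\e^{\lambda\Hb}]=\frac{\kappa}{6}N\lambda^3+O\big(1+N^{2/3}\lambda^2+N\lambda^4\big).
\end{equation}
For every $\varepsilon>0$ we have $N^{2/3}\lambda^2\le\varepsilon N\lambda^3+\varepsilon^{-2}$.
So, after decreasing $\lambda_0$, there is $C_0>0$ with
\begin{equation}\label{eqn:mgf2}
\frac\kappa8N\lambda^3-C_0\le\log\E[\e^{\lambda\Hb}]\le\frac\kappa4N\lambda^3+C_0,
\qquad 0<\lambda\le\lambda_0 .
\end{equation}
Markov's inequality with $\lambda=(s/\kappa)^{1/2}N^{-1/3}$ now yields
\[
\P[\,\Hb\ge sN^{1/3}]\le\exp\big(C_0-\tfrac34\kappa^{-1/2}s^{3/2}\big).
\]

To prove \eqref{eqn:lb} we may assume $s\ge1$, since $s=1$ is an admissible value when $N\ge N_0$
and the probability decreases in $s$. Choose $L>0$ with $\kappa L^3/8\ge L+C_0+1$, and let
$\lambda=Ls^{1/2}N^{-1/3}$. By \eqref{eqn:mgf2},
$\log\E[\e^{\lambda\Hb}]\ge Ls^{3/2}+1=\lambda sN^{1/3}+1$. The Paley-Zygmund inequality and
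\eqref{eqn:mgf2} then give
\[
\P[\,\Hb>sN^{1/3}]\ge\P\Big[\e^{\lambda\Hb}\ge\tfrac12\E[\e^{\lambda\Hb}]\Big]
\ge\frac{\E[\e^{\lambda\Hb}]^2}{4\,\E[\e^{2\lambda\Hb}]}
\ge\tfrac14\exp\big(-C_0-2\kappa L^3s^{3/2}\big).
\]
This proves both bounds on the upper tail.

\medskip
\noindent{\bf Remark.} Fix the parameters, and let $N,s\to\infty$ with $s=o(N^{2/3})$. Then
\[
s^{-3/2}\log\P[\,\Hb>sN^{1/3}]\longrightarrow-\tfrac23\sqrt{2/\kappa}.
\]
Indeed, put $\lambda=zs^{1/2}N^{-1/3}$ with $z\in\R$ fixed. Then
$s^{-3/2}\log\E[\e^{\lambda\Hb_+}]\to\kappa z_+^3/6$. For $z>0$ this follows from \eqref{eqn:mgf}.
For $z\le0$ it follows from Jensen's inequality, because $\E[\Hb_+]=O(N^{1/3})$ by
\eqref{eqn:mgf2}. The limit is differentiable on $\R$, so the G\"artner-Ellis theorem applies to
$\Hb_+/(sN^{1/3})$ at speed $s^{3/2}$.

\subsection{The lower tail}\label{sec:lower}

It remains to bound $\P[\Hb\le-sN^{1/3}]$. We use (P3) again, at an endpoint moved off the
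characteristic direction.

Let $N^{-1/3}\le\lambda\le\lambda_0$ and $r=N\lambda^2$, so that $\lambda r\ge1$. By
\eqref{eqn:derivs}, $|\Phi''|\le CN\lambda$ on $[\theta,\theta+2\lambda]$. Put
$k=\lceil KN\lambda\rceil$, $\tilde H=H_{m,n+k}$ and $\tilde\Phi=\Phi_{m,n+k}=\Phi-k\phi_2$. For a
large enough constant $K$,
\[
-CN\lambda\le\tilde\Phi''\le-3N\lambda\qquad\text{on }[\theta,\theta+2\lambda].
\]
The slopes $a_i=\lambda^{-1}\big(\tilde\Phi(\theta+i\lambda)-\tilde\Phi(\theta+(i-1)\lambda)\big)$,
$i=1,2$, therefore satisfy
\[
a_1\ge\tilde\Phi'(\theta)-Cr,\qquad a_2\le a_1-3r .
\]
By (P4), $\E[\e^{-\lambda\tilde H(\theta+\lambda,\theta)}]=\e^{-\lambda a_1}$ and
$\E[\e^{\lambda\tilde H(\theta+\lambda,\theta+2\lambda)}]=\e^{\lambda a_2}$. By Markov's
inequality, with probability at least $1-2\e^{-\lambda r}$ we have both
\[
\tilde H(\theta+\lambda,\theta)\ge a_1-r\qquad\text{and}\qquad
\tilde H(\theta+\lambda,\theta+2\lambda)\le a_1-2r .
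\]
On this event, (P3) gives
\[
\e^{\lambda\tilde H(\theta,\theta)}
\ge\e^{\lambda\tilde H(\theta+\lambda,\theta)}-\e^{\lambda\tilde H(\theta+\lambda,\theta+2\lambda)}
\ge(\e^{\lambda r}-1)\,\e^{\lambda(a_1-2r)}\ge\e^{\lambda(a_1-2r)},
\]
and so $\tilde H(\theta,\theta)-\tilde\Phi'(\theta)\ge-Cr$.

By (P1), $D=\tilde H(\theta,\theta)-H$ is a sum of $k$ iid variables, and
$\log\E[\e^{\lambda\overline D}]\le Ck\lambda^2\le C'\lambda r$. Hence $\overline D\le(C'+1)r$ with
probability at least $1-\e^{-\lambda r}$. Since
$\Hb=\tilde H(\theta,\theta)-\tilde\Phi'(\theta)-\overline D$, there is a constant $C_1$ with
\[
\P[\,\Hb\le-C_1N\lambda^2]\le3\e^{-N\lambda^3}.
\]
For $s\ge C_1$ take $\lambda=(s/C_1)^{1/2}N^{-1/3}$. For $s<C_1$, \eqref{eqn:ub} holds by
increasing $C$. This completes the proof of Theorem \ref{thm:tech}. \qed

\subsection{Proof of Theorem \ref{thm:disc}}\label{sec:disc-proof}

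Conditions \eqref{eqn:char-disc} and \eqref{eqn:char} coincide, and \eqref{eqn:curv} holds by
Lemma \ref{lem:curv}. So Proposition \ref{prop:disc} and Theorem \ref{thm:tech} give everything
except the lower bound for $N<N_0$.

In that range there are only finitely many pairs $(m,n)$. For each of them $\Hb$ is centered, and
it is not constant because it is strictly increasing in the weight of an edge at the origin. Its
law is weakly continuous in $(\theta,\mu,\beta)$. By compactness there is $\varepsilon>0$ with
$\P[\Hb>\varepsilon]\ge\varepsilon$ in all these cases. It suffices to take
$c\le\varepsilon/N_0$, since then $sN^{1/3}\le cN\le\varepsilon$. \qed

\section{Diffusion model}\label{sec:diff}

We work with the class of potentials introduced in \cite{LNS}.

\begin{defn}\label{def:V}
A smooth convex function $V\ge0$ is of O'Connell-Yor type if $V'\le0$ and there are
$c,C,\gamma>0$ such that $V(u)\ge cu^2$ for $u\le-C$ and
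\[
\gamma V''(u)\le-V'''(u)\le\gamma^{-1}V''(u)+C\one_{\{u\ge-C\}}\qquad\text{for all }u\in\R.
\]
\end{defn}

For such $V$, every $\theta>0$ and every $n$, the measure $\nu_\theta^{\otimes n}$ is invariant
for the first $n$ equations of \eqref{eqn:sys}; this is \cite[Proposition 2.2]{LNS}. We make no
other use of the upper bound on $-V'''$.

The function $g=-V'$ is nonnegative and nonincreasing, and $g''+\gamma g'\ge0$. Define $G$ on
$(0,\infty)$ by $G(\e^{-\gamma u})=g(u)$. At $z=\e^{-\gamma u}$ we have
\begin{equation}\label{eqn:convex}
G''(z)=\frac{g''(u)+\gamma g'(u)}{(\gamma z)^2}\ge0,
\end{equation}
so $G$ is convex. For the O'Connell-Yor polymer \cite{OY}, where $V(u)=\e^{-u}$ and $\gamma=1$,
it is linear.

\subsection{Couplings}

Fix continuous realizations of the Brownian motions. In the variables
$h_j(t)=\sum_{i\le j}u_i(t)-B_0(t)+\theta t$, $j\ge0$, the system \eqref{eqn:sys} becomes
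\begin{equation}\label{eqn:h}
\frac{\dd}{\dd t}(h_j-B_j)=g(h_j-h_{j-1}),\qquad j\ge1 .
\end{equation}
The boundary data are the continuous function $h_0$ and the numbers $h_j(0)$, $j\ge1$. They
determine a unique global solution. Indeed, given $h_{j-1}$, the function $f=h_j-B_j$ solves a
locally Lipschitz scalar equation, and $0\le f'\le g(f(0)+B_j-h_{j-1})$ excludes blow-up.

Let $I=(0,\infty)$. For $x,y\in I$, define $H_{t,n}(x,y)=h_n(t)$, where $h$ solves \eqref{eqn:h}
with
\[
h_0(t)=xt-B_0(t),\qquad h_j(0)=\sum_{i\le j}F_y^{-1}(U_i).
\]
Here $F_y$ is the distribution function of $\nu_y$, and the $U_i$ are iid uniform variables
independent of the Brownian motions. Then $H_{t,N}(\theta,\theta)$ has the law of
$W^\theta_{N,t}$. We set
\begin{equation}\label{eqn:phi-diff}
\phi_1(x)=\frac{x^2}{2},\qquad\phi_2(y)=\log\int_\R\e^{-yu-V(u)}\,\dd u .
\end{equation}

\subsection{Subadditivity}

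A family $k=(k_j)_{j\ge0}$ of continuous functions is a \emph{supersolution} if, for each
$j\ge1$, the function $k_j-B_j$ is $C^1$ and $(k_j-B_j)'\ge g(k_j-k_{j-1})$.

\begin{lemma}\label{lem:comparison}
Let $h$ and $\tilde h$ solve \eqref{eqn:h} with the same $B_1,B_2,\dots$.
\begin{itemize}
\item[\rm(i)] If $k$ is a supersolution with $h_0\le k_0$ and $h_j(0)\le k_j(0)$ for all $j$,
then $h_j\le k_j$ for all $j$.
\item[\rm(ii)] The functions $k_j$ defined by
$\e^{\gamma k_j}=\e^{\gamma h_j}+\e^{\gamma\tilde h_j}$ form a supersolution.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $h_{j-1}\le k_{j-1}$. The function $d=h_j-k_j$ is $C^1$ and $d(0)\le0$. At any
time when $d>0$ we have $h_j-h_{j-1}>k_j-k_{j-1}$, and hence $d'\le0$ because $g$ is
nonincreasing. So $d$ never becomes positive, and the claim follows by induction.

(ii) Let $p=\e^{\gamma(h_j-k_j)}$, so that $1-p=\e^{\gamma(\tilde h_j-k_j)}$. We differentiate
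$k_j-B_j=\gamma^{-1}\log(\e^{\gamma(h_j-B_j)}+\e^{\gamma(\tilde h_j-B_j)})$ and use the convexity
\eqref{eqn:convex}:
\begin{align*}
(k_j-B_j)'&=p\,G\big(\e^{\gamma(h_{j-1}-h_j)}\big)
+(1-p)\,G\big(\e^{\gamma(\tilde h_{j-1}-\tilde h_j)}\big)\\
&\ge G\big(\e^{\gamma(h_{j-1}-k_j)}+\e^{\gamma(\tilde h_{j-1}-k_j)}\big)
=G\big(\e^{\gamma(k_{j-1}-k_j)}\big)=g(k_j-k_{j-1}).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:diff}
The family $H_{t,n}(x,y)$ satisfies {\rm(P1)--(P4)}, with $m=t$, with $\phi_1,\phi_2$ as in
\eqref{eqn:phi-diff}, and with $\gamma$ as in Definition \ref{def:V}.
\end{prop}

\begin{proof}
When $x=y$, the increments $h_j(t)-h_{j-1}(t)$ are iid with law $\nu_y$ by invariance, and
$\E[h_0(t)]=t\phi_1'(y)$. This is (P1). The boundary data are nondecreasing in $x$ and
nonincreasing in $y$, so (P2) follows from Lemma \ref{lem:comparison}(i).

For (P3), let $k$ be the supersolution that Lemma \ref{lem:comparison}(ii) builds from the
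solutions with parameters $(x,y')$ and $(x',y)$. The solution with parameters $(x,y)$ has the same
$h_0$ as the first of these and the same initial values as the second. Its boundary data thus lie
below those of $k$, and part (i) gives (P3) for $\lambda=\gamma$. Smaller $\lambda$ follow as in
Proposition \ref{prop:disc}.

By the Cameron-Martin theorem, the weight \eqref{eqn:tilt} with $m=t$ changes the drift of $h_0$
on $[0,t]$ from $x$ to $y$. It does not affect the initial values or $B_1,B_2,\dots$. So the
calculation \eqref{eqn:EJS} applies and gives (P4).
\end{proof}

\section{Tails of diffusions}\label{sec:diff-tail}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Take $(m,n)=(t,N)$ and $H=H_{t,N}(\theta,\theta)$. Since $\phi_1''=1$, condition \eqref{eqn:char}
is \eqref{eqn:char-diff}. Condition \eqref{eqn:curv} reads $\phi_2'''(\theta)<0$. This is the
curvature assumption of \cite{LS}, and it holds by Lemma \ref{lem:curv}. By
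Proposition \ref{prop:diff}, Theorem \ref{thm:tech} applies.

For $\delta N^{2/3}<s\le N^{2/3}$, the upper bound follows from \eqref{eqn:ub} at $\delta s$.
It remains to prove the lower bound when $s>\delta N^{2/3}$ or $N<N_0$. In both cases
$N\le N_0(1+s^{3/2})$. Since $g\ge0$, equation \eqref{eqn:h} gives $H\ge h_N(0)+B_N(t)$. Also
$\E[H]=\Phi'(\theta)\le C_2N$ for a constant $C_2$. Let $p=\nu_\theta((C_2+1,\infty))$, which is
bounded away from zero for $\theta$ in compact sets. As $sN^{1/3}\le N$,
\[
\P[\,\Hb>sN^{1/3}]\ge\P\big[B_N(t)\ge0,\ u_j(0)>C_2+1\text{ for all }j\le N\big]
\ge\tfrac12p^N\ge c\,\e^{-Cs^{3/2}}.\qedhere
\]
\end{proof}

\appendix
\section{Positivity of the curvature}

For the polymers the following is \cite[Lemma C.2]{CN}; we include a proof for completeness. For
the diffusions, \cite{LNS} proves $\kappa\ge0$ by a dynamical argument. The strict inequality is a
convexity property of exponential families, of the kind studied in \cite{BS}.

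\begin{lemma}\label{lem:curv}
In all of the models above, $\kappa>0$ for every $\theta\in I$.
\end{lemma}

\begin{proof}
\emph{Polymers.} Let $\Psi(a)=\int_0^\infty\e^{-ar}\frac{r}{1-\e^{-r}}\dd r$ be the trigamma
function. The logarithms of variables with laws $\Ga(a,b)$, $\Be(a,b)$ and $\Be^{-1}(a,b)-1$ have
variances $\Psi(a)$, $\Psi(a)-\Psi(a+b)$ and $\Psi(a)+\Psi(b)$. Therefore
\[
\phi_i''(\theta)=\int_\R\e^{-\theta r}w_i(r)\frac{|r|}{1-\e^{-|r|}}\,\dd r,
\]
with $w_1,w_2$ as follows.
\begin{center}
\begin{tabular}{l|c|c}
Model & $w_1$ & $w_2$\\ \hline
log-gamma & $\e^{\mu r}\one_{\{r<0\}}$ & $\one_{\{r>0\}}$\\
strict-weak & $\e^{-\mu r}\one_{\{r>0\}}$ & $(1-\e^{-\mu r})\one_{\{r>0\}}$\\
beta & $\e^{-\mu r}(1-\e^{-\beta r})\one_{\{r>0\}}$ & $(1-\e^{-\mu r})\one_{\{r>0\}}$\\
inverse beta & $\e^{\mu r}(1-\e^{\beta r})\one_{\{r<0\}}$
 & $\e^{(\mu+\beta)r}\one_{\{r<0\}}+\one_{\{r>0\}}$
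\end{tabular}
\end{center}
In each row, $w_1/w_2\in[0,\infty]$ is nonincreasing and nonconstant on $\{w_1+w_2>0\}$. In the
third row this is because $(1-\e^{-\beta r})/r$ decreases and $(\e^{\mu r}-1)/r$ increases.
Normalize the two integrands to probability densities. Their means are
$-\phi_i'''(\theta)/\phi_i''(\theta)$, and the monotone ratio makes the first mean strictly
smaller than the second. This is the inequality $\kappa>0$.

\emph{Diffusions.} Let $u\sim\nu_\theta$, $v=u-\E[u]$ and $\sigma^2=\E[v^2]$. Then
$\kappa=-\phi_2'''(\theta)=\E[v^3]$. The quadratic $P(u)=v^2-\kappa v/\sigma^2-\sigma^2$ has two
distinct real roots and is orthogonal in $L^2(\nu_\theta)$ to all affine functions. The function
$g$ is convex, since $g''\ge-\gamma g'\ge0$. It is not affine, being nonnegative and nonconstant.
If $\ell$ is the affine function that agrees with $g$ at the roots of $P$, then $(g-\ell)P$ is
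nonnegative and not identically zero. The density of $\nu_\theta$ is positive, decays at least
exponentially, and has logarithmic derivative $g-\theta$. Integration by parts gives
\[
0<\E[(g-\ell)P]=\E[(g-\theta)P]=-\E[P']=\kappa/\sigma^2.\qedhere
\]
\end{proof}

\end{document}
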